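# The logarithmic centro-affine flow: a sharp dichotomy and the classification of ancient solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the centro-affine hypersurface flow of Jiang, Qu and Yang in every dimension, for arbitrary convex initial bodies. Either the rescaled solution converges exponentially to a centred ellipsoid, or it degenerates doubly exponentially, and we find both rates. Every body converges for some position of the origin, but degeneration is generic. We also classify all closed convex ancient solutions: up to symmetries there are exactly two. These results correct and extend the convergence and rigidity theorems previously stated for this flow.

## 1. Introduction

Let $n\ge1$ and $N=n+1$. Let $B$ be the unit ball of $\mathbb R^N$, $\omega=|B|$, and $\mathcal G=\{G\in GL(N):|\det G|=1\}$. Let $\mathcal K$ be the space of convex bodies with the origin in their interior, with the Hausdorff topology. We call a body *smooth* if its support function $h$ is $C^\infty$ on $S^n$ and $b=\nabla^2h+hI$ is positive definite. We study smooth families $K_t\in\mathcal K$ satisfying
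$$
\partial_th=hf,\qquad f=\log\big(h^{n+2}\det b\big).\tag{1}
$$
Here $e^{-f}$ is the Tchebychev function, $g=b/h$ is the centro-affine metric, and $T=df/(2n)$ is the Tchebychev form. Up to a time-dependent dilation, (1) is the flow of Jiang, Qu and Yang [JQY], whose time variable is our $2nt$.

### Previous results

The paper [JQY] proves long-time existence for smooth initial bodies (Theorem 1.1). It states that every solution has $T\to0$ and converges to a centred ellipsoid (Theorem 1.2), and that eternal solutions with bounded $|T|$ are centred ellipsoids (Theorem 1.3). For curves, [JYY] states forward convergence, and backward convergence under a curvature bound. We refer to the arXiv versions.

The proofs of these convergence and rigidity statements use the bound $\int_{S^n}\sqrt{\det(b/h)}\le|S^n|$ for the centro-affine area. This holds when the centroid is the origin, but it fails in general. For $B+z$ with $0<|z|<1$, Jensen's inequality gives
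$$
\int_{S^n}(1+\langle z,x\rangle)^{-n/2}dx>|S^n|.
$$
We will see that Theorems 1.2 and 1.3 of [JQY] are false as stated. Their arguments do apply to origin-symmetric solutions. There they give $T\to0$, without a rate and without identifying a limit of the hypersurfaces.

For related flows with power-type speeds, convergence to ellipsoids was proved by Andrews [A] for the affine normal flow. It was proved for centro-affine flows, under symmetry or centring assumptions, by Ivaki–Stancu [IS] and Ivaki [I1]. The classifications of compact ancient solutions in [LT, C, I2] yield only ellipsoids. None of these results covers (1).

### New results

The logarithmic volume product
$$
p(K)=\log\frac{|K|\,|K^\circ|}{\omega^2}
$$
is continuous and $GL(N)$-invariant on $\mathcal K$.

**Theorem A (dichotomy).** *Every $K\in\mathcal K$ is the limit as $t\downarrow0$ of a unique smooth solution $(K_t)_{t>0}$. There is a number $L=L(K)\in[0,\infty)$ such that, for $t\ge1$,*
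$$
Le^{2Nt}-C_n\le p(K_t)\le Le^{2Nt},\qquad \log\frac{\max h}{\min h}=\frac LNe^{2Nt}+O(t).\tag{2}
$$
*Moreover, $L>0$ if and only if $p(K_t)>0$ for some $t\geq 0$.*

*(i) If $L=0$, there is a centred ellipsoid $E$ such that $\tilde K_t=(\omega/|K_t|)^{1/N}K_t$ satisfies*
$$
\|h_{\tilde K_t}-h_E\|_{C^j}=O\big(e^{-(n+4)t}\big)\quad\text{for every }j.
$$
*The exponent $n+4$ is optimal.*

*(ii) If $L>0$, then for any $G_t\in GL(N)$ the bodies $G_tK_t$ have no limit point in $\mathcal K$ as $t\to\infty$. Also $\liminf_{t\to\infty}\max|T|_g^2\ge1/n$.*

By Jensen's inequality every off-centre ball has $p>0$, so it falls under (ii).

For any convex body $K$, put $Z(K)=\{z\in\operatorname{int}K:L(K-z)=0\}$. This is the set of origins for which the flow converges.

**Theorem B (which case occurs).**

*(a) If the linear symmetries of $K\in\mathcal K$ have no common nonzero fixed vector, then $L(K)=0$. This includes the case $K=-K$.*

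*(b) For every convex body, $Z(K)$ is nonempty and compact.*

*(c) If $K$ is smooth, $Z(K)$ has Lebesgue measure zero. The set $\{L>0\}$ is open and dense in $\mathcal K$, and also among smooth bodies in the $C^\infty$ topology.*

*(d) If $n=1$, then $Z(K)$ is a single point for every convex body.*

**Theorem C (ancient solutions).** *There is a solution $(\Omega_t)_{t\in\mathbb R}$ with*
$$
\log h_{\Omega_t}(x)=e^{(n+2)t}x_N+O\big(e^{2(n+2)t}\big)\qquad(t\to-\infty).
$$
*It is $O(n)$-invariant and satisfies $\Omega_t^\circ=-\Omega_t$ and $p(\Omega_t)>0$ for all $t$. Every solution of (1) on an interval $(-\infty,t_0)$ has one of the forms*
$$
\exp(ce^{2Nt})\,GB\qquad\text{or}\qquad\exp(ce^{2Nt})\,G\Omega_{t+\tau},
$$
*with $G\in\mathcal G$ and $c,\tau\in\mathbb R$.*

Theorem C assumes no symmetry and no curvature bound. We do not decide whether $Z(K)$ is always a single point when $n\ge2$.

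### Classical tools

We use standard parabolic theory, including the Krylov–Evans and Schauder estimates [K]. We also use the following facts; see [S].

- **(F1) Affine isoperimetric inequality.** For smooth $K$, $\int_{S^n}(\det b)^{\frac{n+1}{n+2}}\le N\omega^{\frac2{n+2}}|K|^{\frac n{n+2}}$.
- **(F2) Blaschke–Santaló inequality.** If the centroid of $K$ is the origin, then $p(K)\le0$.
- **(F3) Blaschke–Deicke theorem.** A smooth $K\in\mathcal K$ with $f$ constant is a centred ellipsoid (see also [P, Lemma 8.1]).
- **(F4) John's theorem.** Every convex body satisfies $z+E\subset K\subset z+NE$ for some point $z$ and centred ellipsoid $E$.
- **(F5) Local Brunn–Minkowski inequality** (see also [M]). For smooth $K\in\mathcal K$, the probability measure $d\mu=h\det b\,dx/(N|K|)$ satisfies $n\operatorname{Var}_\mu(w)\le\int|dw|_g^2\,d\mu$ for all smooth $w$.

Monotonicity of the volume product along centro-affine flows goes back to Stancu [St], and the use of polar bodies in curvature estimates appears in [I1]. Inequality (7) below is an entropy inequality of the type studied by Paouris and Werner [PW]. The invariant manifolds are constructed by the method of Lyapunov–Perron and Irwin [Ir]; compare [CM] for ancient solutions of gradient flows.

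## 2. Existence and interior estimates

Extend $h$ to be $1$-homogeneous and put $\Phi=h^2/2$. Then $D^2\Phi=Dh\otimes Dh+hD^2h$ has determinant $e^f$, so (1) reads
$$
\partial_t\Phi=2\Phi\log\det D^2\Phi .
$$
The Legendre transform of $\Phi$ is $\Phi^*=h_{K^\circ}^2/2$. At $y=D\Phi(x)$ we have
$$
\Phi^*(y)=\Phi(x),\qquad \partial_t\Phi^*(y)=-\partial_t\Phi(x),\qquad D^2\Phi^*(y)=D^2\Phi(x)^{-1}.
$$
It follows that if $K_t$ is a solution, then so are
$$
GK_t\quad(G\in\mathcal G),\qquad \exp(ce^{2Nt})K_t\quad(c\in\mathbb R),\qquad K_t^\circ.\tag{3}
$$

For $u=\log h$ the equation becomes
$$
u_t=F(u):=2Nu+\log\det(I+\nabla^2u+\nabla u\otimes\nabla u).
$$
Its linearization is $\mathcal D+2N$, where $\mathcal Dw=b^{ij}(hw_{ij}+2h_iw_j)$. In particular, $f_t=\mathcal Df+2Nf$. For two solutions $u,\tilde u$, the maximum principle shows that
$$
e^{-2Nt}\max(u-\tilde u)\quad\text{and}\quad e^{-2Nt}\max f\quad\text{are nonincreasing.}\tag{4}
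$$
Note that $u\equiv0$ is a solution.

**Lemma 1.** *Let $K_t$, $0\le t\le\tau\le1$, be a smooth solution with $h\le R$.*

*(a) At time $\tau$ we have $f\le C(n,R,\tau)$.*

*(b) If also $h\ge1/R$, then at time $\tau$ we have $b\ge I/C(n,R,\tau)$ and $\|h\|_{C^j}\le C(n,R,\tau,j)$.*

*Proof.* Put $\rho=(h^2+|\nabla h|^2)/2$. Since $hx+\nabla h\in\partial K_t$, we have $2\rho\le R^2$. The tensor $\nabla b$ is totally symmetric, and
$$
\rho_i=b_{ik}h_k,\qquad \rho_t=2\rho f+hh_kf_k,\qquad f_k=b^{ij}b_{ij;k}+(n+2)h_k/h.
$$
These identities give
$$
(\partial_t-\mathcal D)\rho=2\rho(f+n)-h\operatorname{tr}b.\tag{5}
$$

(a) The arithmetic–geometric mean inequality gives $h\operatorname{tr}b\ge nR^{-2/n}e^{f/n}$. Hence $W=f+\rho$ satisfies $(\partial_t-\mathcal D)W\le-W^2$ wherever $W\ge C(n,R)$. The maximum principle yields $W\le C+1/t$.

(b) Let $\mathcal P=\partial_t-hb^{ij}\nabla_i\nabla_j$ and $\beta=1/(2R^2)$. Maximize
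$$
W=\log\big(t\,b(\xi,\xi)\big)+\beta\rho
$$
over unit tangent vectors $\xi$ and $t\in(0,\tau]$. At the maximum, choose a frame in which $b$ is diagonal and $\xi=e_1$, so that $\lambda=b_{11}$ is the largest eigenvalue. We want to bound $t\lambda$, so we may assume $\lambda\ge1$.

We have $\partial_tb_{11}=f\lambda+2h_1f_1+hf_{11}$ and
$$
f_{11}=\sum_k\frac{b_{kk;11}}{b_{kk}}-\sum_{k,l}\frac{b_{kl;1}^2}{b_{kk}b_{ll}}+(n+2)\Big(\frac{\lambda-h}h-\frac{h_1^2}{h^2}\Big).
$$
The Ricci identity gives $b_{kk;11}=b_{11;kk}+b_{kk}-\lambda\le b_{11;kk}$. Writing $q_k=b_{kk;1}/b_{kk}$, we obtain
$$
\begin{aligned}
\mathcal Pb_{11}&\le(f+n+2)\lambda+\sum_k(2h_1q_k-hq_k^2)+(n+2)\frac{h_1^2}h\\
&\le(f+n+2)\lambda+2NR^3.
\end{aligned}
$$
At the maximum, $b_{11;k}/\lambda=-\beta b_{kk}h_k$. Therefore
$$
h\sum_k b^{kk}(b_{11;k}/\lambda)^2\le\tfrac\beta2\,h\operatorname{tr}b .
$$
Also $\mathcal P\rho=(\partial_t-\mathcal D)\rho+2|\nabla h|^2$. Combining these with (5),
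$$
0\le\mathcal PW\le\frac1t+(1+2\beta\rho)f+C-\frac\beta2h\operatorname{tr}b\le\frac1t+C(1+\log\lambda)-\frac{\beta\lambda}{2R}.
$$
Thus $t\lambda\le C$ at the maximum, and so $b\le(C/t)I$ everywhere.

The same bound applies to $K_t^\circ$. On $[\tau/2,\tau]$ it bounds $D^2\Phi^*$ from above, hence $\det D^2\Phi=h^{n+2}\det b$ from below. So $b$ is bounded on both sides there. The equation is then uniformly parabolic, and it is concave in $\nabla^2h$. The Krylov–Evans and Schauder estimates finish the proof. ∎

For smooth initial data, short-time existence, (4) and Lemma 1(b) give a solution for all $t\ge0$. A general $K\in\mathcal K$ is a limit of smooth bodies. By (4), their solutions converge uniformly on bounded time intervals, and by Lemma 1(b) they converge smoothly for $t>0$. Uniqueness follows from (4).

The same argument gives *continuous dependence*: $(K,t)\mapsto K_t$ is continuous into $\mathcal K$ for $t\ge0$, and into $C^\infty$ for $t>0$. The symmetries (3) extend to these solutions.

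## 3. The volume product

Put $v=\log(|K_t|/\omega)$ and $v^\circ=\log(|K_t^\circ|/\omega)$, and write $p(t)=p(K_t)=v+v^\circ$. Let $\mu$ be as in (F5), and let $d\nu=h^{-N}dx/(N|K_t^\circ|)$. Both are probability measures, and $d\mu=e^{f+v^\circ-v}d\nu$. The first variation formulas give
$$
v'=N\int f\,d\mu,\qquad (v^\circ)'=-N\int f\,d\nu .
$$
Consequently
$$
p'=Ne^{v^\circ-v}\operatorname{Cov}_\nu(f,e^f)\ge0,\tag{6}
$$
with equality only if $f$ is constant on $S^n$.

Inequality (F1) says that $\int e^{-f/(n+2)}d\mu\le e^{-2v/(n+2)}$. By Jensen's inequality,
$$
\int f\,d\mu\ge2v,\qquad\text{and hence}\qquad v'\ge2Nv.\tag{7}
$$

**Lemma 2.** *For $t\ge1$ we have $2v\le\max f\le2v+C_n$.*

*Proof.* The first inequality follows from (7). For the second, we may take $t>1$ by continuity. The quantity $\max f-2v$ is invariant under the first two symmetries in (3). By (F4) we may therefore assume that $v(t-1)=0$ and $K_{t-1}\subset2NB$. Then (4) gives $h\le R(n)$ on $[t-1,t]$, and Lemma 1(a) gives $\max f(t)\le C_n$. Finally, $v(t)\ge0$ by (7). ∎

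**Proof of Theorem A, except (i).** By (7), $e^{-2Nt}v$ is nondecreasing. By (4), $\frac12e^{-2Nt}\max f$ is nonincreasing. By Lemma 2 they have a common finite limit $\ell$, and for $t\geq1$
$$
v\le\ell e^{2Nt}\le\tfrac12\max f\le v+C_n .
$$
The first of these inequalities holds for all $t\ge0$. Since $u_t=f$, we also have
$$
\frac{v(t)}N\le\max u(t)\le\max u(1)+\int_1^t\max f .
$$
Hence $\max u=\frac\ell Ne^{2Nt}+O(t)$.

The polar solution has a corresponding limit $\ell^\circ$, and $\max h_{K_t^\circ}=1/\min h_{K_t}$. Adding the two sets of estimates proves (2) with $L=\ell+\ell^\circ$. By (6), $p$ is bounded below, so $L\ge0$. If $L=0$, then $p(t)\le0$ for all $t\geq0$. If $L>0$, then $p(t)\to\infty$, which excludes limit points of $G_tK_t$ in $\mathcal K$.

To bound $T$ from below, put $w=e^{-f/2}$. Then $\int w^2d\mu=e^{v^\circ-v}$ and $|dw|_g^2=n^2|T|_g^2w^2$. Hölder's inequality and (F1) give
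$$
\Big(\int w\,d\mu\Big)^2\le\Big(\int e^{-\frac f{n+2}}d\mu\Big)^{\frac{n+2}N}\Big(\int w^2d\mu\Big)^{\frac nN}\le e^{-p/N}\int w^2d\mu .
$$
Now (F5) yields $n\max|T|_g^2\ge1-e^{-p/N}$. This completes (ii). ∎

By (2) and (3), the condition $L=0$ is invariant under $GL(N)$, and it holds for $K$ if and only if it holds for $K_t$.

From now on, $[K]$ denotes $\log h_K$ minus its mean over $S^n$. It determines $K$ up to dilation.

**Lemma 3.** *The function $p$ is bounded below on $\mathcal K$. For all $M$ and $\varepsilon>0$ there is $\delta>0$ with the following property. If a solution on $[t-1,t]$ has $p(t)\le M$ and $p(t)-p(t-1)\le\delta$, then $\|[GK_t]\|_{C^4}\le\varepsilon$ for some $G\in\mathcal G$.*

*Proof.* By (F4), after a linear map any $K\in\mathcal K$ satisfies $|K|\ge\omega$ and $K\subset2NB$. Then $K^\circ$ contains $B/(2N)$ and a point of norm $1/\min h$. Hence
$$
|K^\circ|\ge c_n/\min h\geq c_n/(2N).
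$$
So $p$ is bounded below. By Blaschke selection, $\{p\le M\}$ is compact modulo $GL(N)$.

Suppose the second claim fails along a sequence with $\delta\to0$. Shift time so that $t=1$. After linear maps, a subsequence of the initial bodies converges in $\mathcal K$. The limit solution has constant $p$ on $[0,1]$. By (6) and (F3), it is a centred ellipsoid at time $1$. The convergence at time $1$ is smooth, which is a contradiction. ∎

## 4. Dynamics near the ball

### The time-one map

Fix $\alpha\in(0,1)$, and let $X$ be the space of mean-zero functions in $C^{2,\alpha}(S^n)$. By (3), the maps $\Psi_s[K]=[K_s]$ are well defined on the open subset of $X$ where $I+\nabla^2u+\nabla u\otimes\nabla u>0$. Put $\Psi=\Psi_1$.

The map $\Psi$ is real-analytic near every smooth point of its domain. Indeed, $u\mapsto(u_t-F(u),u|_{t=0})$ is analytic from an open subset of $C^{2+\alpha,1+\alpha/2}(S^n\times[0,1])$ to $C^{\alpha,\alpha/2}\times C^{2,\alpha}$, because Hölder spaces are Banach algebras. Its derivative at a smooth solution is an isomorphism by Schauder theory, so the analytic inverse function theorem applies. The resulting solutions are smooth for $t>0$, so they agree with ours. In particular, near $u=0$,
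$$
\Psi_s(u)=e^{s(\Delta+2N)}u+O(\|u\|^2)\quad\text{uniformly for }0\le s\le1.\tag{8}
$$
Write $\Psi=\Lambda+Q$ with $\Lambda=e^{\Delta+2N}$. Then $Q(0)=0$, and near $0$
$$
\|Q(u)-Q(\tilde u)\|\le C(\|u\|+\|\tilde u\|)\|u-\tilde u\|.
$$

We also need a smoothing estimate:
$$
\|[K_s]\|_{C^j}\le C_j\|[K]\|_\infty\qquad\text{if }1\le s\le2\text{ and }\|[K]\|_\infty\le1.\tag{9}
$$
To see it, take $u(0)=[K]$. By Lemma 1(b), $u_t=F(u)-F(0)$ is a linear, uniformly parabolic equation for $u$ on $[1/2,2]$, with uniformly smooth coefficients. Now apply (4) and the Schauder estimates.

Let $\mathcal H_j$ be the spherical harmonics of degree $j$, with projection $\Pi_j$. On $\mathcal H_j$ the operator $\Delta+2N$ equals $2N-j(j+n-1)$. Put
$$
a=e^{n+2},\qquad\sigma=e^{-(n+4)},\qquad\Pi_-=1-\Pi_1-\Pi_2,\qquad X_-=\Pi_-X .
$$
Then $\Lambda$ acts as $a$, $1$, $\sigma$ on $\mathcal H_1$, $\mathcal H_2$, $\mathcal H_3$. We give $X$ the norm
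$$
\|u\|=\max\Big\{\|\Pi_1u\|_{L^2},\ \|\Pi_2u\|_{L^2},\ \sup_{k\ge0}\sigma^{-k}\|\Lambda^k\Pi_-u\|_{C^{2,\alpha}}\Big\}.
$$
It is equivalent to the Hölder norm because $\Lambda:L^2\to C^{2,\alpha}$ is bounded. In this norm, $\|\Lambda\|\le a$ and $\|\Lambda|_{X_-}\|\le\sigma$. We take all norms to be $O(N)$-invariant.

### Removing the neutral modes

The neutral space $\mathcal H_2$ is tangent to the family of centred ellipsoids. The next lemma shows that solutions do not drift along this family.

**Lemma 4.** *There are $\varepsilon_0,C>0$, depending only on $n$, with the following property. Let $K_t$ be a solution for $t\ge0$ (respectively $t\le0$). Suppose that for each integer $k\ge0$ (respectively $k\le0$) there is $G_k\in\mathcal G$ with $\|[G_kK_k]\|_{C^4}\le\varepsilon\le\varepsilon_0$. Then there is $G\in\mathcal G$ with $|GG_0^{-1}-I|\le C\varepsilon$ and*
$$
\|[GK_k]\|\le C\varepsilon\sigma^k\qquad(\text{respectively }\ \|[GK_k]\|\le C\varepsilon a^k).
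$$

*Proof.* Linear maps act by
$$
\log h_{AK}(x)=\log h_K\big(A^{\top}x/|A^{\top}x|\big)+\log|A^{\top}x|.\tag{10}
$$
So for $\|[K]\|_{C^4}\le1$ and $|A-I|\le1/2$,
$$
\|[AK]-[K]\|\le C|A-I|,\qquad \|[AK]\|_{C^4}\le C\big(|A-I|+\|[K]\|_{C^4}\big).\tag{11}
$$

Let $\mathcal S$ be the space of traceless symmetric matrices. If $S\in\mathcal S$ and $\|[K]\|_{C^4}$ are small, the $S$-derivative of $\Pi_2[e^SK]$ is close to the isomorphism $S\mapsto\langle Sx,x\rangle$ from $\mathcal S$ to $\mathcal H_2$. Thus the equation $\Pi_2[e^SK]=0$ has exactly one solution in a fixed neighbourhood of $S=0$. This solution satisfies $|S|\le C\|\Pi_2[K]\|$.

We may therefore multiply each $G_k$ on the left by a matrix $I+O(\varepsilon)$ in $\mathcal G$ so that $w_k=[G_kK_k]$ satisfies
$$
\Pi_2w_k=0,\qquad \|w_k\|_{C^4}\le C\varepsilon .
$$
Next, keep $G_0$ and successively multiply the other $G_k$ on the left by orthogonal matrices. By polar decomposition, we can arrange that $G_{k+1}=e^{S_k}G_k$ with $S_k\in\mathcal S$.

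By (9), $[G_kK_{k+1}]=\Psi(w_k)$ is small in $C^4$. Both $G_kK_{k+1}$ and its image under $e^{S_k}$ are nearly round, so $S_k$ is small. Thus $S_k$ is the solution described above for the body $G_kK_{k+1}$. Put $m_k=\|w_k\|$. Since $\Pi_2\Psi(w_k)=\Pi_2Q(w_k)$, we obtain, using (11),
$$
|S_k|\le Cm_k^2,\qquad w_{k+1}=\Lambda w_k+O(m_k^2).\tag{12}
$$

Put $m_k^+=\|\Pi_1w_k\|$ and $m_k^-=\|\Pi_-w_k\|$, so that $m_k=\max(m_k^+,m_k^-)$. For small $\varepsilon_0$, (12) gives
$$
\begin{aligned}
m_k^+\ge m_k^-&\ \Longrightarrow\ m_{k+1}^+\ge(a-Cm_k)m_k^+\ge2m_k^+\ge m_{k+1}^-,\\
m_k^-\ge m_k^+&\ \Longrightarrow\ m_{k+1}^-\le(\sigma+Cm_k)m_k^-\le m_k^-/2 .
\end{aligned}
$$

*Forward case.* If $m_k^+>m_k^-$ for some $k$, then $m^+$ at least doubles at every later step, which is impossible. So $m_k=m_k^-$ for all $k$, and $\sum m_k\le2m_0$. Multiplying the inequalities $m_{k+1}\le(\sigma+Cm_k)m_k$ gives $m_k\le C\sigma^km_0$.

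*Backward case.* If $m_k^->m_k^+$ for some $k$, the first implication shows that the same holds for all $j\le k$. Then $m_j^-\ge2^{k-j}m_k^-$, which is impossible. So $m_k=m_k^+$ for all $k$. As before, $\sum m_k\le2m_0$ and $m_k\le Ca^km_0$.

In both cases, (12) shows that $G_k$ converges to some $G\in\mathcal G$, with $|GG_k^{-1}-I|\le Cm_k^2$. By (11),
$$
[GK_k]=w_k+O(m_k^2).\tag{13}
$$
This proves the lemma. ∎

### The convergent bodies near the ball

**Proposition 5.** *There is an analytic map $\gamma$ from a neighbourhood of $0$ in $\mathcal H_2\oplus X_-$ to $\mathcal H_1$, with $\gamma(0)=0$, such that for $[K]$ in an open neighbourhood $U$ of $0$ in $X$,*
$$
L(K)=0\iff\Pi_1[K]=\gamma\big((1-\Pi_1)[K]\big).
$$

*Proof.* The points $\eta(S)=[e^SB]$, $S\in\mathcal S$, are fixed by $\Psi$ and depend analytically on $S$. Let $Y$ be the Banach space of sequences $(y_k)_{k\ge0}$ in $X$ with finite norm $\sup_k2^k\|y_k\|$. Near the origin of $\mathcal S\times Y$, define
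$$
\Gamma(S,y)=\Big(\big(y_{k+1}+\eta(S)-\Psi(\eta(S)+y_k)\big)_{k\ge0},\ (1-\Pi_1)(\eta(S)+y_0)\Big).
$$
We can write $\Psi(\eta(S)+y_k)-\eta(S)=M(S,y_k)y_k$ with $M$ analytic and operator-valued. So $\Gamma$ is an analytic map into $Y\times(\mathcal H_2\oplus X_-)$.

The equation $D\Gamma(0)(S,y)=(r,\xi)$ has exactly one solution in $\mathcal S\times Y$, namely
$$
\begin{aligned}
(1-\Pi_-)y_k&=-\sum_{j\ge k}\Lambda^{k-1-j}(1-\Pi_-)r_j,\\
\Pi_-y_k&=\Lambda^k\Pi_-\xi+\sum_{0\le j<k}\Lambda^{k-1-j}\Pi_-r_j,\\
\langle Sx,x\rangle&=\Pi_2(\xi-y_0).
\end{aligned}
$$
Here we use $\sigma<1/2$. Thus $\Gamma$ has a local analytic inverse. For $(S,y)=\Gamma^{-1}(0,\xi)$, define $\gamma(\xi)=\Pi_1(\eta(S)+y_0)$.

If $[K]=\xi+\gamma(\xi)$, then $[K_k]=\eta(S)+y_k\to\eta(S)$. So $p$ is bounded and $L(K)=0$.

Conversely, suppose that $L(K)=0$. Then $p(K)\le p(t)\le0$ for all $t$. Fix a small $\varepsilon>0$. If $[K]$ is small enough, then $p(K)$ is close to $0$. By Lemma 3 and (9), Lemma 4 then applies to $(K_{1+t})_{t\geq0}$ with $G_0=I$. Write $G^{-1}B=e^SB$ with $S\in\mathcal S$, so that $|S|\le C\varepsilon$. By (10), $y_k=[K_k]-\eta(S)$ satisfies $\|y_k\|\le C\varepsilon\sigma^k$ for all $k\ge0$. Hence $(S,y)$ is a small solution of $\Gamma(S,y)=(0,(1-\Pi_1)[K])$. Local uniqueness finishes the proof. ∎

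**Proof of Theorem A(i).** If $L=0$, then $p$ is nondecreasing and bounded, so its increments tend to zero. By Lemma 3, Lemma 4 applies after a time shift. Together with (9), it gives $G\in\mathcal G$ with
$$
\|[GK_t]\|_{C^j}=O(e^{-(n+4)t})\quad\text{for every }j.
$$
The function $\log h_{G\tilde K_t}$ differs from $[GK_t]$ by a constant of size at most $\|[GK_t]\|_\infty$. This proves convergence, with $E=G^{-1}B$.

For optimality, fix $0\ne\phi\in\mathcal H_3$, and let $[K]=s\phi+\gamma(s\phi)$ with $s>0$ small. This body is smooth, $L(K)=0$ and $\Pi_2[K]=0$. By Lemma 3, the proof of Lemma 4 applies with $w_0=[K]$, and it gives $m_k\le Cs\sigma^k$. By (12) and (13),
$$
\lim_{k\to\infty}\sigma^{-k}\Pi_3[GK_k]=s\phi+O(s^2)\ne0 .
$$
So the rate cannot be improved, even in $C^0$. ∎

## 5. Proof of Theorem B

**(a)** By uniqueness, $K_t$ inherits the linear symmetries of $K$. Its centroid is fixed by them, so it is the origin. By (F2), $p(t)\le0$ for all $t$, and therefore $L=0$.

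**(b)** Let $K^z_t$ be the solution starting from $K-z$, and put
$$
Z_t=\{z\in\operatorname{int}K:p(K_t^z)\le0\}.
$$
The set $Z_0$ is compact, since $|(K-z)^\circ|\to\infty$ as $z\to\partial K$ by the estimate in the proof of Lemma 3. By (6) and continuous dependence, the sets $Z_t$ are compact and decreasing. Their intersection is $Z(K)$. So it suffices to show that each $Z_t$ is nonempty.

Choose an open set $D$ with $Z_0\subset D\Subset\operatorname{int}K$. Let $c_t(z)$ be the centroid of $K_t^z$, which is jointly continuous in $(t,z)$. By (F2), every zero of $c_t$ lies in $Z_t\subset D$. Hence the Brouwer degree $\deg(c_t,D,0)$ is defined and independent of $t$. Since $c_0(z)=\operatorname{centroid}(K)-z$, the degree is $(-1)^N$. Thus $c_t$ has a zero, and $Z_t\ne\emptyset$.

**(c)** Let $K$ be smooth and $z_0\in Z(K)$. By Theorem A(i), there are $G\in\mathcal G$ and an integer $k$ with $[GK_k^{z_0}]\in U$. The map
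$$
z\mapsto[GK_k^z]=\Psi^k[G(K-z)]
$$
is analytic near $z_0$. By Proposition 5, near $z_0$ the set $Z(K)$ is the zero set of an analytic map with values in $\mathcal H_1$.

By the identity theorem, the interior of $Z(K)$ is both open and closed in $\operatorname{int}K$. Since $Z(K)$ is compact, this interior is empty. So none of these analytic maps vanishes identically, and $Z(K)$ has measure zero.

Thus every smooth body in $\mathcal K$ has arbitrarily small translates with $L>0$, which proves density in both topologies. Openness follows from continuous dependence, since $\{L>0\}=\bigcup_t\{K:p(K_t)>0\}$.

**(d)** Let $n=1$, with angle variable $\theta$, and let $z_1\ne z_2$ be interior points of $K$. Let $u^i$ be the logarithm of the support function of $K_t^{z_i}$. For $t>0$, the function $y=\partial_\theta(u^1-u^2)$ satisfies
$$
y_t=(Ay_\theta+Vy)_\theta+4y,\tag{14}
$$
where
$$
A=\int_0^1\frac{ds}{sg_1+(1-s)g_2},\qquad g_i=1+u^i_{\theta\theta}+(u^i_\theta)^2,\qquad V=A\,(u^1_\theta+u^2_\theta).
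$$
We claim that, with an absolute constant $C$, for all $t>0$ and $\psi\in C^2(S^1)$,
$$
\Big|\int y\psi\,d\theta\Big|\le C\|\psi\|_{C^2}\|\Pi_1y\|_{L^2}.\tag{15}
$$

By continuous dependence, it suffices to prove this for smooth $K$. At $t=0$,
$$
e^{u^1-u^2}=1+\big\langle z_2-z_1,\ x/h_{K-z_2}(x)\big\rangle .
$$
This is a nonconstant affine function restricted to the positively curved curve $\partial(K-z_2)^\circ$. So $y(\cdot,0)$ has exactly two zeros, both simple. By Sturm's theorem [An], the number of zeros of a solution of a linear parabolic equation with smooth coefficients on the circle cannot increase. Since $y$ has mean zero, it has exactly two zeros at every time, with opposite signs on the two arcs between them.

Fix $t$ and rotate so that the zeros are $\pm d$, with $0<d\le\pi/2$. Put $\phi=\cos\theta-\cos d$. Then $y\phi$ does not change sign, and $|\phi|\ge c|\theta^2-d^2|$ on $[-\pi,\pi]$ with an absolute constant $c>0$.

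Let $\psi_1=c_0+c_1\sin\theta$ agree with $\psi$ at $\pm d$. Then $|c_0|+|c_1|\le C\|\psi\|_{C^1}$. Since $\psi-\psi_1$ vanishes at $\pm d$, we have $|\psi-\psi_1|\le C\|\psi\|_{C^2}|\phi|$. Hence
$$
\Big|\int y\psi\Big|\le\Big|\int y\psi_1\Big|+C\|\psi\|_{C^2}\Big|\int y\phi\Big|.
$$
Since $y$ has mean zero, this proves (15).

Now suppose that $z_1,z_2\in Z(K)$. By Theorem A(i), $y$ converges smoothly to a $\pi$-periodic function $y_\infty$. Then $\Pi_1y_\infty=0$, so $y_\infty=0$ by (15). Thus the two limit ellipses coincide, and after a linear map we may assume that both equal $B$.

Then $A\to1$ and $V\to0$ smoothly. For $\psi\in\mathcal H_1$, equations (14) and (15) give
$$
\frac d{dt}\int y\psi=\int y\,\big((A\psi')'-V\psi'+4\psi\big)=3\int y\psi+o(1)\|\Pi_1y\|_{L^2}.
$$
So $\|\Pi_1y\|_{L^2}$ is nondecreasing for large $t$. It tends to zero, so it vanishes for large $t$, and then $y$ vanishes by (15). Backward uniqueness for the linear equation (14) gives $y=0$ for all $t>0$. Hence $u^1-u^2$ is constant at $t=0$, which contradicts $z_1\ne z_2$. ∎

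## 6. Proof of Theorem C

By Section 2, every ancient solution extends to all $t\in\mathbb R$.

**Step 1: every ancient solution emerges from an ellipsoid.** The function $p(t)$ is nondecreasing, and it is bounded below by Lemma 3. So as $t\to-\infty$ it stays bounded and its increments tend to zero. Lemmas 3 and 4 show that, after applying an element of $\mathcal G$,
$$
u_k:=[K_k]=O(a^k)\quad\text{in }X\text{ as }k\to-\infty.\tag{16}
$$

**Step 2: solutions satisfying (16) are parametrized by $\mathcal H_1$.** Assume (16). For $m<k$,
$$
u_k=\Lambda^{k-m}u_m+\sum_{m\le j<k}\Lambda^{k-1-j}Q(u_j).
$$
Let $m\to-\infty$. Then $\Lambda^{k-m}(1-\Pi_1)u_m\to0$. The sequence $a^{-m}\Pi_1u_m$ has increments $O(a^m)$, so it converges to some $\zeta\in\mathcal H_1$. Therefore
$$
u_k=a^k\zeta+\sum_{j<k}\Lambda^{k-1-j}Q(u_j).\tag{17}
$$
The sum is $O(a^{2k})$. By (8),
$$
[K_t]=e^{(n+2)t}\zeta+O\big(e^{2(n+2)t}\big)\quad\text{in }X.\tag{18}
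$$

Conversely, fix $\zeta\in\mathcal H_1$ and any $M>2\|\zeta\|$. Consider sequences $(u_k)_{k\le k_0}$ in the closed ball of radius $M$ for the norm $\sup_k a^{-k}\|u_k\|$. On this ball, the sum in (17) has norm at most $CM^2a^{k_0}$ and Lipschitz constant at most $CMa^{k_0}$. For $k_0$ sufficiently negative, the contraction principle gives a unique solution of (17) in the ball. It satisfies $u_{k+1}=\Psi(u_k)$.

Choose $K_{k_0}$ with $[K_{k_0}]=u_{k_0}$. By (3), there is exactly one body $K_{k_0-1}$ with $[K_{k_0-1}]=u_{k_0-1}$ that flows to $K_{k_0}$ in unit time. Continuing inductively produces an ancient solution.

Since $M$ was arbitrary, each $\zeta$ determines exactly one solution satisfying (18), up to a factor $\exp(ce^{2Nt})$.

**Step 3: symmetries.** The value $\zeta=0$ gives the centred balls. Orthogonal maps act on $\zeta$ in the standard way, and a time shift by $\tau$ multiplies $\zeta$ by $e^{(n+2)\tau}$. Together these act transitively on $\mathcal H_1\setminus\{0\}$.

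Let $\Omega_t$ be a solution with $\zeta=x_N$. Steps 1 and 2 then give the stated classification. An orthogonal map fixing $e_N$ preserves both $\zeta$ and volume, so by uniqueness it preserves $\Omega_t$.

By (18), $p(\Omega_t)\to0$ as $t\to-\infty$. Suppose $p(\Omega_{t_1})\le0$ for some $t_1$. Then (6) makes $f=u_t$ spatially constant for all $t\le t_1$. So $[\Omega_t]$ is constant in time there, contradicting (18). Hence $p(\Omega_t)>0$ for all $t$.

**Step 4: self-polarity.** For any smooth body in $\mathcal K$, with $u=\log h_K$,
$$
\log h_{K^\circ}(y)=\max_{x\in S^n,\ \langle x,y\rangle>0}\big(\log\langle x,y\rangle-u(x)\big)=-u(y)+O(\|\nabla u\|_\infty^2),\tag{19}
$$
because $\log\cos s\le-s^2/2$. So the ancient solution $-\Omega_t^\circ$ satisfies (18) in $C^0$, with $\zeta=x_N$.

The linear map that Step 1 supplies for this solution must then preserve $B$, so we may take it to be the identity. By Step 2,
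$$
-\Omega_t^\circ=\exp(ce^{2Nt})\Omega_t\quad\text{for some }c.
$$
Replacing $\Omega_t$ by $\exp(\frac c2e^{2Nt})\Omega_t$ gives $\Omega_t^\circ=-\Omega_t$. Averaging (19) now shows that the mean of $\log h_{\Omega_t}$ is $O(e^{2(n+2)t})$. Together with (18), this is the stated expansion. ∎

**Remark.** Lemma 5.1 of [JQY], which does not use the area bound, states that $|T|_g^2\le\max\{(n+3)/n,\ \max|T|_g^2(t_0)\}$ for $t\ge t_0$. Along $\Omega_t$ we have $T\to0$ as $t\to-\infty$, by (9). Hence $|T|_g^2\le(n+3)/n$ for all time. So $\Omega_t$ is an eternal solution with bounded Tchebychev form that is never a centred ellipsoid. It is a counterexample to Theorem 1.3 of [JQY], and by Theorem C it is the only one up to symmetries.
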